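\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ku}{\Bbbk}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Qf}{\mathsf Q}
\newcommand{\Gb}{\mathbf G}
\newcommand{\Lb}{\mathbf L}
\newcommand{\Nb}{\mathbf N}
\newcommand{\Zb}{\mathbf Z}
\newcommand{\ag}{\mathfrak a}
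\newcommand{\dg}{\mathfrak d}
\newcommand{\g}{\mathfrak g}
\newcommand{\lgo}{\mathfrak l}
\newcommand{\ngo}{\mathfrak n}
\newcommand{\pg}{\mathfrak p}
\newcommand{\ug}{\mathfrak u}
\newcommand{\toba}{\mathscr B}
\newcommand{\ot}{\otimes}
\newcommand{\tq}{\widetilde q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\DM}{\mathrm{DM}}
\newcommand{\yd}[1]{{}^{#1}_{#1}\mathcal{YD}}

\begin{document}

\title[The Dixmier--Moeglin equivalence]{On the Dixmier--Moeglin equivalence for pointed Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Dixmier--Moeglin equivalence for every affine pointed complex Hopf algebra of finite Gelfand--Kirillov dimension whose associated graded Hopf algebra is a domain. For these Hopf algebras this settles a conjecture of Bell and Leung, and the corresponding part of a conjecture that Brown and Stafford drew from the double of the Jordan plane.
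\end{abstract}
\maketitle

\section{Introduction}

Let $\ku$ be an uncountable algebraically closed field of characteristic $0$. A noetherian algebra $A$ satisfies the \emph{Dixmier--Moeglin equivalence} if three conditions on a prime ideal $P$ agree: $P$ is primitive; $P$ is locally closed in the prime spectrum; the center of $\Frac(A/P)$ is $\ku$. It holds for enveloping algebras of finite-dimensional Lie algebras \cite{Di,Moe,IS}.

\medbreak
The double $\D$ of the Jordan plane \cite{AP} is a pointed Hopf algebra of Gelfand--Kirillov dimension $6$. Its finite-dimensional simple modules and its center were found in \cite{ADP}. Starting from there, Brown and Stafford \cite{BS} listed the prime ideals of $\D$ and checked the equivalence on the list. They then conjectured that for an affine noetherian pointed complex Hopf algebra $H$ the following are equivalent:
\begin{enumerate}[label=\rm{(\roman*)}]
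\item $\GK H<\infty$;
\item $H$ satisfies the Dixmier--Moeglin equivalence;
\item the group $G(H)$ is nilpotent-by-finite.
\end{enumerate}
The implication (i) $\Rightarrow$ (ii) is the pointed case of a conjecture of Bell and Leung \cite{BL}; see also \cite{BG,AHV}. It is known for cocommutative Hopf algebras \cite{BL}, for Hopf Ore extensions of commutative Hopf domains \cite{BLM}, and for several families of quantum groups, see \cite{J,GL}. The three conditions are equivalent for group algebras of polycyclic-by-finite groups \cite{BBS}. Our main result is the following, where $\gr H$ refers to the coradical filtration.

\medbreak
\textbf{Theorem \ref{thm:main}.}
\emph{Let $H$ be an affine pointed Hopf algebra of finite Gelfand--Kirillov dimension such that $\gr H$ is a domain. Then $H$ is noetherian and satisfies the Dixmier--Moeglin equivalence.}

\medbreak
Here $G(H)$ need not be abelian, the braiding need not be diagonal, and $H$ need not be generated by group-likes and skew-primitives. The theorem applies to $\D$, since $\gr\D$ is the tensor product of the bosonized Jordan plane and a polynomial ring. It applies to all liftings, over finitely generated free abelian groups, of the Nichols algebras in \cite{AAH} that are domains, and to connected Hopf algebras of finite $\GK$, cf. \cite{Z}. It also applies to the pointed Hopf domains with generic braiding classified in \cite{AS,AA}. As far as we know it is new even for the parabolic subalgebras $U_q(\pg)$. When $\gr H$ is a domain, $G(H)$ is polycyclic-by-finite and the diagram is affine of finite $\GK$, we obtain the equivalence of (i), (ii) and (iii), see Corollary \ref{coro:BS}. The conjectures are not settled in general: we do not treat Hopf algebras whose diagram has zero divisors, such as quantum supergroups.

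\medbreak
After the ring theory of Section \ref{sec:rational}, we split $H$ in Section \ref{sec:structure} into a generic part and a part that is almost commutative up to a twist. In Section \ref{sec:generic} we remove the generators of the generic part one at a time, until we reach a form of $U_q(\g)$ twisted by a diagram automorphism. This is a quantum version of the B\'edard--Lusztig induction used for double cosets in \cite{LY}. The last step adapts the minimal $K$-type argument from the theory of Harish-Chandra modules. In Section \ref{sec:almost} we dequantize the almost commutative part, as was done for unipotent tensor categories in \cite{EG}. The double of the resulting Lie bialgebra provides the subalgebras needed for a reduction to Moeglin's theorem, in the manner of Mackey.

\subsection*{Conventions}
The antipode is $\Ss$, and $h\cdot a=h_{(1)}a\Ss(h_{(2)})$ is the adjoint action. With this action and the coaction $\Delta$, a Hopf algebra $K$ is a braided commutative algebra in $\yd{K}$, that is
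\begin{equation}\label{eq:brcomm}
ab=(a_{(-1)}\cdot b)\,a_{(0)}.
\end{equation}
If $H$ is pointed, then $\gr H=R\#\ku G(H)$, where $R=\oplus_n R^n$ is the \emph{diagram}; we set $V=R^1$. The Nichols algebra of $W$ is $\toba(W)$. Filtrations are ascending and exhaustive. See \cite{Mo1,HS} for Hopf algebras and \cite{MR,KL} for noetherian rings.

\section{Rational ideals}\label{sec:rational}

Let $\Omega$ be a set of operators on an algebra $A$. It may consist of a group of automorphisms, of skew derivations twisted by elements of that group, and of the action of a pointed Hopf algebra. A grading is regarded as an action of the dual diagonalizable group. An \emph{$\Omega$-ideal} is an $\Omega$-stable ideal, and \emph{$\Omega$-prime} has the usual meaning.

\begin{definition}
An $\Omega$-prime algebra $A$ is \emph{$\Omega$-rational} if every $\Omega$-equivariant bimodule map from a nonzero $\Omega$-ideal to $A$ is a scalar. It is \emph{$\Omega$-closed} if its nonzero $\Omega$-prime ideals have nonzero intersection. An algebra satisfies $\DM_\Omega$ if all its $\Omega$-rational quotients are $\Omega$-closed. We omit $\Omega$ when it is trivial.
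\end{definition}

For a semiprime noetherian algebra, $\Omega$-rationality says that the invariant central elements of $\Frac A$ are scalars. We use the following facts.

\begin{enumerate}[leftmargin=*,label=\rm{(F\arabic*)}]
\item\label{F:null} An affine noetherian algebra satisfies the Dixmier--Moeglin equivalence if and only if it satisfies $\DM$, because $\ku$ is uncountable; see the Introduction of \cite{L2}.

\item\label{F:lorenz} If an affine algebraic group $\Gb$ acts rationally on an algebra, then $\DM$ and $\DM_\Gb$ are equivalent \cite[Theorem 1]{L1}, \cite[Theorem 1]{L2}. Taking Zariski closures, this applies to any locally finite group action on an affine algebra.

\item\label{F:moeglin} $U(\lgo)$ satisfies $\DM$ if $\dim\lgo<\infty$ \cite{Moe,IS}.

\item\label{F:letzter} For affine noetherian algebras of finite $\GK$, $\DM$ passes to an overring that is free of finite rank on both sides \cite{Le}.

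\item\label{F:ore} Let $A$ be noetherian and $\Omega$-prime, with $\Omega$ made of automorphisms and skew derivations. An Ore set stable under the automorphisms consists of regular elements, since the torsion ideal is an $\Omega$-ideal with nonzero annihilator. The localization is $\Omega$-rational if $A$ is, and its $\Omega$-primes correspond to those of $A$ that avoid the Ore set.
\end{enumerate}

Call an $\Omega$-stable subalgebra $B\subseteq A$ \emph{$\Omega$-normal} if $A$ is generated by $B$ and by elements $y$ satisfying an identity $ya=\sum_k\omega_k(a)y_k$ for all $a\in A$, where $y_k\in A$ and the $\omega_k$ lie in the algebra generated by $\Omega$. By \eqref{eq:brcomm}, every $K$-stable subalgebra of a quotient of a braided commutative algebra in $\yd{K}$ by a $K$-ideal is $K$-normal. Adding inner operators to $\Omega$ changes neither the $\Omega$-ideals of $A$ nor its equivariant bimodule maps.

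\begin{lemma}\label{lema:normal}
Let $B$ be $\Omega$-normal in $A$. If $A$ is $\Omega$-prime, respectively $\Omega$-rational, then so is $B$.
\end{lemma}

\begin{proof}
An $\Omega$-stable $(B,A)$-subbimodule of $A$ is an ideal. Let $I\neq0$ be an $\Omega$-ideal of $B$. Then $IA$ and the right annihilator of $I$ in $A$ are $\Omega$-ideals with product zero. So the annihilator vanishes, and $B$ is $\Omega$-prime.

Let $\phi\colon I\to B$ be an equivariant bimodule map. Since $j\phi(i)=\phi(j)i$ for $i,j\in I$, the rule $\sum i_ka_k\mapsto\sum\phi(i_k)a_k$ defines a map $IA\to A$. It is equivariant and $(B,A)$-linear, hence a map of $A$-bimodules, hence a scalar.
\end{proof}

In particular $\Omega$-primes of $A$ contract to $\Omega$-primes of $B$. So, if $B$ is $\Omega$-closed, the $\Omega$-primes of $A$ that \emph{meet} $B$ (in a nonzero element) have nonzero intersection.

\begin{lemma}\label{lema:tensor}
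If $A$ and $B$ satisfy $\DM$, then so does $A\ot B$.
\end{lemma}

\begin{proof}
Let $P$ be a rational ideal of $A\ot B$. Its contractions to $A$ and $B$ are rational by Lemma \ref{lema:normal}, and we may assume that they are zero. Then every nonzero ideal contains a nonzero element $a\ot b$ \cite[Lemma 3]{L1}. Hence every nonzero prime meets $A$ or $B$, and $P=0$.
\end{proof}

\begin{lemma}\label{lema:crossed}
Let $B$ be affine and noetherian. Let $A=B*(G/\Gamma)$ be a crossed product of finite $\GK$, where $G$ is a finitely generated nilpotent-by-finite group of units of $A$ that acts locally finitely on $B$ by conjugation. If $B$ satisfies $\DM$, then so does $A$.
\end{lemma}

\begin{proof}
By \ref{F:letzter} we may assume that $G/\Gamma$ has a central series $(G_i)$ with infinite cyclic factors and $G_0=1$. Let $B_i$ be the image of $B*G_i$ in a rational quotient of $A$. Each $B_i$ is noetherian and $G$-rational, hence semiprime. We show by induction that it is $G$-closed. For $i=0$ this is \ref{F:lorenz}.

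Let $D=\Frac B_i$, a $G$-simple ring. It suffices to show that the localization of $B_{i+1}$ at the regular elements of $B_i$ is $G$-simple. It is a quotient of a skew Laurent ring $D[u^{\pm1};\sigma]$, whose grading is $G$-stable. A proper $G$-prime quotient is artinian, hence $G$-simple. Otherwise, let $I\neq0$ be a $G$-ideal of $D[u^{\pm1};\sigma]$. As $D$ is $G$-simple, $I$ contains an element $z=1+d_1u+\dots+d_nu^n$ of minimal length. By minimality $z$ commutes with $D$ and $G$, so $z=1$.
\end{proof}

\begin{lemma}\label{lema:centralizing}
Let $T$ be generated by a semisimple artinian subalgebra $D$ and elements $y_1,\dots,y_m$ with $[y_i,D]\subseteq D$ and $[y_i,y_j]\in T_1\coloneqq D+\sum_kDy_k$. Let $\Omega$ consist of automorphisms and derivations preserving $D$ and $T_1$. If $T$ is $\Omega$-rational, then it is $\Omega$-closed.
\end{lemma}

\begin{proof}
The primitive central idempotents of $D$ are central in $T$ and are permuted transitively. We pass to one of them, keeping its stabilizer and all conjugates of the derivations in $\Omega$. Thus we may assume that $D$ is simple, with center $F$.

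The normalizer $\mathfrak y=\{y\in T_1:[y,D]\subseteq D\}$ equals $D+\sum Fy_i$ and is closed under brackets. The centralizer $\lgo$ of $D$ in $T_1$ is an ideal of $\mathfrak y$ and a finite-dimensional Lie algebra over $F$. Let $U$ be the subalgebra generated by $\lgo$. Renumber so that $y_1,\dots,y_r$ is an $F$-basis of $\mathfrak y/(D+\lgo)$. Then $T=\sum_{\alpha\in\N_0^r}Dy^\alpha U$, and the derivations $\ad y_i$ of $D$, $i\le r$, are $F$-independent modulo inner ones.

We claim that every ideal $I\ne0$ meets $U$. Let $(u_j)$ be an $F$-basis of $U$. Choose a nonzero family $d_{\alpha j}\in D$ with $\sum d_{\alpha j}y^\alpha u_j\in I$, first of minimal top degree $n=\max|\alpha|$, then with the fewest top coefficients. As $D$ is simple, we may assume that one top coefficient is $1$. The commutator with any $d\in D$ then has all its coefficients zero. In degree $n$ this says that the top coefficients lie in $F$. For $|\beta|=n-1$ it says that $\sum_i(\beta_i+1)d_{\beta+e_i,j}\ad y_i$ is inner. Hence $n=0$, which proves the claim.

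Add $\ad\mathfrak y$ to $\Omega$. Then $U$ is $\Omega$-normal, hence $\Omega$-rational, and $F^\Omega=\ku$. So the finite-dimensional $F$-spaces with semilinear operators indexed by $\Omega$ form a tannakian category over $\ku$. The subcategory generated by $\lgo$ is equivalent to $\Rep\Gb$ for an affine algebraic group $\Gb$ \cite{De}. The equivalence takes $U$ to a $\Gb$-rational quotient of the enveloping algebra of a finite-dimensional Lie algebra over $\ku$. By \ref{F:lorenz} and \ref{F:moeglin} $U$ is $\Omega$-closed, and by the claim so is $T$.
\end{proof}

\section{The structure of \texorpdfstring{$H$}{H}}\label{sec:structure}

In this section $H$ is affine and pointed, $\GK H<\infty$, and $\gr H=R\#\ku G$ is a domain. Then $G$ is finitely generated and torsion-free, and nilpotent-by-finite by Gromov's theorem. Also $\GK R<\infty$ \cite[6.5]{KL}. Let $\Gamma$ be the subgroup generated by the degrees of the homogeneous elements of $V$.

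\subsection{Weights}

\begin{lemma}\label{lema:Gamma}
$G$ acts locally finitely on $V$. The group $\Gamma$ is finitely generated and abelian, and its centralizer has finite index in $G$.
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_n\in V$ be homogeneous and linearly independent. The $2^n$ products $v_{i_1}\cdots v_{i_k}$, $i_1<\dots<i_k$, are independent in $R$: apply the skew derivation dual to $v_n$ and use induction. If a homogeneous $v$ generated an infinite-dimensional $G$-module, we could take $v_i=h_i\cdot v$ with $h_i$ of word length at most $i$. Lifting to $H$ we would get $2^n$ independent elements of length $O(n^2)$, contradicting $\GK H<\infty$. Hence the generators of $\Gamma$ have finite conjugacy classes. Finally, a torsion-free group with finite conjugacy classes is abelian, and all subgroups of $G$ are finitely generated.
\end{proof}

A \emph{weight} is a pair $\alpha=(g_\alpha,\chi_\alpha)\in\Gamma\times\widehat\Gamma$; we write weights additively. Let $R_\alpha$ be the generalized $\chi_\alpha$-eigenspace of $\Gamma$ in the component of $R$ of degree $g_\alpha$. Set
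\[q(\alpha,\beta)=\chi_\beta(g_\alpha),\qquad \tq(\alpha,\beta)=q(\alpha,\beta)q(\beta,\alpha).\]
If $\alpha$ is a weight of $V$, then $q(\alpha,\alpha)$ is $1$ or is not a root of $1$; otherwise an eigenvector in $V_\alpha$ would be nilpotent.

Let $W\subseteq V$ be a finite-dimensional Yetter--Drinfeld submodule over $\Gamma$. A complete flag of submodules of $W$ induces a filtration of $\toba(W)$, whose associated graded algebra contains a Nichols algebra of diagonal type with the weights of $W$. There the ordered monomials in the generators are independent. So $\dim W\le\GK R$, and $\dim V<\infty$.

By \cite[3.2]{Mo2}, $H=H_\Gamma*(G/\Gamma)$ for a Hopf subalgebra $H_\Gamma$ with $\gr H_\Gamma=R\#\ku\Gamma$. The action of $G$ on $H_\Gamma$ is locally finite. Indeed, the subcoalgebras of $H_n$ with group-likes in a given finite $G$-stable subset of $\Gamma$ span a finite-dimensional space. \emph{For the rest of this section we assume that $H=H_\Gamma$.}

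\subsection{The diagram}
We use two known results on a braided vector space $W$ of diagonal type with $\GK\toba(W)<\infty$. First, if $\alpha,\beta$ are the weights of two different basis vectors and $q(\alpha,\alpha)$ is $1$ or not a root of $1$, then
\begin{equation}\label{eq:rosso}
\tq(\alpha,\beta)=q(\alpha,\alpha)^{-m}\quad\text{for some }m\in\N_0,
\end{equation}
see \cite{Ro,AAH}. Second, if no $q(\alpha,\alpha)$ is a root of $1$, then $W$ is of finite Cartan type. More precisely, $\toba(W)$ is a twist of a tensor product of algebras $U^+_q(\g)$ and is presented by the quantum Serre relations \cite{AS,AA}.

Let $\alpha_i=(g_i,\chi_i)$, $i\in I$, be the weights of $V$ with $q(\alpha_i,\alpha_i)\ne1$, and $q_{ij}=q(\alpha_i,\alpha_j)$. By \eqref{eq:rosso} they have multiplicity one. They span a subspace $V_I$ of finite Cartan type $(c_{ij})$. Let $\Lambda_1$ be the group generated by the other weights of $V$, and $X_1=\{\chi_\gamma:\gamma\in\Lambda_1\}$. By \eqref{eq:rosso}, $\tq(\gamma,\beta)=1=q(\gamma,\gamma)$ for $\gamma\in\Lambda_1$ and every weight $\beta$ of $V$. Therefore
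\begin{equation}\label{eq:indep}
\text{the $\alpha_i$ are independent modulo $\Lambda_1$,}\qquad\text{and}\qquad\chi_i\notin X_1.
\end{equation}
The first claim holds because $(c_{ij})$ is invertible. For the second, $\chi_i=\chi_\gamma$ would give $\tq(\alpha_i,\gamma)=q_{ii}\,q(\gamma,\gamma)\neq1$.

Fix a total order on the torsion-free group $\ku^\times/\{\text{roots of }1\}$. The sign of $q_{ii}$ gives a partition $I=I^+\sqcup I^-$ into unions of connected components. If $\beta$ is the weight of a Serre relation between two vertices of the same sign, then
\begin{equation}\label{eq:aniso}
q(\beta,\beta)\neq1.
\end{equation}

Embed $R$ in the quantum shuffle algebra of $V$ and filter it by means of a complete flag in $V$. The associated graded Hopf algebra $R'$ is of diagonal type. Let $R_1\subseteq R$ and $R'_1\subseteq R'$ be the sums of the components with weights in $\Lambda_1$.

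\begin{lemma}\label{lema:diagram}
$R'\simeq\toba(V_I)\ot R_1'$, and $R_1'$ is a skew polynomial ring in finitely many homogeneous variables, with $yy'=q(|y|,|y'|)\,y'y$. Hence $H$ is affine and noetherian.
\end{lemma}

\begin{proof}
We argue as in \cite[5.1]{AS}. The graded dual $R'^*$ is generated by primitive elements $\xi_i$, $i\in I$, and $\eta_l$, the latter dual to the remaining basis vectors. Let $z$ be one of the primitive elements $(\ad_c\xi_i)^{1-c_{ij}}\xi_j$ or $(\ad_c\xi_i)\eta_l$. If $z\ne0$, then the dual of $\toba(\ku\xi_i+\ku z)$ is a subquotient of $R'$ and has finite $\GK$. But $\tq(|\xi_i|,|z|)$ is a positive power of $q_{ii}$, against \eqref{eq:rosso}. So $z=0$, and multiplication $\toba(V_I^*)\ot\ku\langle\eta_l\rangle\to R'^*$ is a surjective map of braided Hopf algebras. It is injective on primitive elements, hence bijective.

Since $q$ is alternating on $\Lambda_1$, a twist by a $2$-cocycle turns $R_1'$ into a connected graded commutative Hopf algebra. This is a polynomial ring, in finitely many variables because $\GK R'<\infty$.
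\end{proof}

\subsection{The Hopf subalgebra \texorpdfstring{$K$}{K}}
Choose $x_i\in H$ lifting a basis of $V_{\alpha_i}$, with $\Delta(x_i)=x_i\ot1+g_i\ot x_i$ and $gx_ig^{-1}=\chi_i(g)x_i$.

\begin{prop}\label{prop:structure}
There are a Hopf subalgebra $K$ with $\gr K=R_1\#\ku\Gamma$ and commuting locally finite automorphisms $\tau_i$ of $K$ such that:
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $H$ is generated by $K$ and the $x_i$, and $ax_i=x_i\tau_i(a)$ for $a\in K$;
\item the $x_i$, $i\in I^+$, satisfy the quantum Serre relations, and so do the $x_j$, $j\in I^-$;
\item for $i\in I^+$ and $j\in I^-$ we have $x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j)$ with $\lambda_{ij}\in\ku$. If $\lambda_{ij}\ne0$, then $\chi_i\chi_j=\varepsilon$, $\tau_i\tau_j=\id$ and $g_ig_j$ is central in $K$.
\end{enumerate}
\end{prop}

\begin{proof}
The generalized eigenspaces $H^\chi$ of $\Gamma$ grade $H$ as an algebra and as a coalgebra. The pointed coalgebra $H/\oplus_{\chi\ne\varepsilon}H^\chi$ projects onto its coradical \cite[5.4.2]{Mo1}. So there is a coalgebra projection $\pi\colon H\to\ku\Gamma$ that kills $H^\chi$ for $\chi\ne\varepsilon$. It gives each $H^\chi$ a left and a right $\Gamma$-grading. Assign the weight $(gh^{-1},\chi)$ to the elements of $H^\chi$ of left degree $g$ and right degree $h$. This is a coalgebra grading, with $\gr H_\alpha=R_\alpha\#\ku\Gamma$. By \eqref{eq:indep}, $K=\oplus_{\alpha\in\Lambda_1}H_\alpha$ is a subcoalgebra.

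The subalgebra $K'$ generated by $K$ is a subcoalgebra of $\oplus_{\chi\in X_1}H^\chi$. By \eqref{eq:indep} the component of degree one of $\gr K'$ lies in $R_1\#\ku\Gamma$. Since $\gr H$ is coradically graded, $\gr K'\subseteq R_1\#\ku\Gamma$. So $K'=K$ is a Hopf subalgebra.

(a) Generation follows from Lemma \ref{lema:diagram}. The same lemma gives
\[\gr(K\wedge K)\subseteq\gr K\wedge\gr K=\gr K\oplus\textstyle\bigoplus_ix_i\gr K,\]
so $K\wedge K=K\oplus\bigoplus_ix_iK$. By \eqref{eq:indep}, $Kx_iK\subseteq\oplus_jx_jK$. For $a\in K$ we have
\[\Delta(a\cdot x_i)=a\cdot x_i\ot1+a_{(1)}g_i\Ss(a_{(3)})\ot a_{(2)}\cdot x_i.\]
Comparing components, $a\cdot x_i=\sum_jm_{ji}(a)x_j$ with $m_{ji}\in K^*$, and
\begin{equation}\label{eq:YD}
m_{ji}(a_{(1)})\,g_ja_{(2)}=a_{(1)}g_i\,m_{ji}(a_{(2)}).
\end{equation}
Suppose that $m_{ji}(a)\ne0$, with $a\in K^\chi$ of degrees $g,h$ and of minimal coradical degree. Then $\chi_j=\chi\chi_i$, and \eqref{eq:YD} gives $g_jh=gg_i$. So $\alpha_j-\alpha_i\in\Lambda_1$ and $j=i$. Thus $\psi_i\coloneqq m_{ii}$ is a character of $K$, and (a) holds with $\tau_i(a)=\psi_i(a_{(1)})a_{(2)}$. By \eqref{eq:YD}, $\psi_i$ commutes with all characters of $K$, so the $\tau_i$ commute.

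(b), (c) A Serre relation of weight $\beta$, evaluated on the $x_i$, is skew-primitive. By \eqref{eq:indep} $\beta$ is not a weight of $V$. So the value lies in $\ku(1-g_\beta)$, and it vanishes unless $\chi_\beta=\varepsilon$. Now (b) follows from \eqref{eq:aniso}. In (c) we get $\chi_i\chi_j=\varepsilon$, hence $\psi_i(g_ig_j)=q_{ii}^2\ne1$. Applying $\psi_i$ to $a(1-g_ig_j)=(1-g_ig_j)\tau_i\tau_j(a)$ gives $\psi_i*\psi_j=\varepsilon$, and the rest follows.
\end{proof}

\begin{definition}
A Hopf algebra $K$ is \emph{almost commutative} if it has a Hopf algebra filtration $(K_n)_{n\in\N_0}$ such that $K_0$ is a group algebra and the associated graded algebra is an affine commutative domain.
\end{definition}

\begin{prop}\label{prop:untwist}
Assume that $I=\emptyset$. Then $H$ has an algebra grading by $X_1\times X_1$, and a twist of its product by a $2$-cocycle on this group is an almost commutative Hopf algebra.
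\end{prop}

\begin{proof}
Now $q$ is alternating on $\Lambda_1$, and $\Lambda_1$ projects onto $\Gamma$. Hence $\rho(g_\alpha)=\chi_\alpha$ defines a homomorphism $\rho\colon\Gamma\to X_1$, and $b(\chi_\alpha,\chi_\beta)=q(\alpha,\beta)$ defines an alternating bicharacter on $X_1$. A nonzero element of $H^\chi$ of degrees $g,h$ has $\chi=\rho(g)\rho(h)^{-1}$.

We claim that $\rho\pi\colon H\to\ku X_1$ is multiplicative. The coalgebra maps $a\ot a'\mapsto\rho\pi(aa')$ and $a\ot a'\mapsto\rho\pi(a)\rho\pi(a')$ factor through the quotient coalgebra $(H\ot H)^\varepsilon$. There the total left and right $X_1$-degrees agree, so this coalgebra is a direct sum of pointed subcoalgebras $C_x$, $x\in X_1$. Both maps send every group-like of $C_x$ to $x$, hence both equal $\varepsilon(-)x$ on $C_x$.

Thus the left and right $X_1$-degrees $l,r$ are algebra gradings. Choose a bicharacter $\sigma$ with $\sigma(x,y)\sigma(y,x)^{-1}=b(x,y)^{-1}$. The product $\sigma(l,l')\sigma(r,r')^{-1}aa'$ defines a Hopf algebra $H^\sigma$. In $R'\#\ku\Gamma$ we have $aa'=b(l,l')b(r,r')^{-1}a'a$, so the twist of $R'\#\ku\Gamma$ is a commutative polynomial ring $\ku\Gamma[y_1,\dots,y_s]$.

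This ring is associated to the lexicographic $\N_0^2$-filtration of $H^\sigma$ by coradical degree and flag degree. Lift the $y_i$; the ordered monomials $y^eg$ form a basis of $H^\sigma$. The commutators of the generators involve finitely many monomials, of strictly smaller degree. Their coproducts involve finitely many monomials, of smaller or equal degree. For large $N$ the form $(n,m)\mapsto Nn+m$ preserves these inequalities, and it defines the required filtration.
\end{proof}

\section{The generic part}\label{sec:generic}

\subsection{Overview}
Let $I=I^+\sqcup I^-$ and $(q_{ij})$ be as above. We view $q$ as a bicharacter on $\Lambda=\oplus_{i\in I}\Z\alpha_i$. In a $\Lambda$-graded algebra we put $[u,v]_q=uv-q(|u|,|v|)vu$. A homogeneous element $a$ is \emph{right central} if $[u,a]_q=0$ for all $u$, and $b$ is \emph{left central} if $[b,u]_q=0$ for all $u$.

\begin{definition}
A \emph{linked algebra} is a $\Lambda$-graded algebra generated by elements $x_i$ of degree $\alpha_i$, by right central elements $a_{ij}$ and left central elements $b_{ij}$ of degree $\alpha_i+\alpha_j$ ($i\in I^+$, $j\in I^-$), and possibly by inverses of some $a_{ij}$ and $b_{ij}$. We require the quantum Serre relations within $I^+$ and within $I^-$, and
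\[[x_i,x_j]_q=a_{ij}+b_{ij},\qquad i\in I^+,\ j\in I^-.\]
\end{definition}

Further relations are allowed. Filtering by the degree in the $x_i$, we see that linked algebras are noetherian. In this section $\Omega$ is the grading together with inner operators, and we say \emph{graded rational} and \emph{graded closed}.

\begin{theorem}\label{thm:linked}
A graded rational linked algebra $A$ is graded closed. Hence linked algebras satisfy $\DM$.
\end{theorem}

The second claim follows from the first by \ref{F:lorenz}. We prove the first by induction on $|I|$. The nonzero $a_{ij}$ and $b_{ij}$ are normal and regular. A prime that does not survive their inversion contains their product. So we may assume that they are invertible.

If $a_{ij}\ne0\ne a_{kl}$, then right centrality gives
\[q_{ii}q_{jj}=1,\qquad\tq(\alpha_i,\alpha_k)\,\tq(\alpha_j,\alpha_l)=1.\]
For $i=k$ and $j\ne l$ the second product would be $q_{ii}^{2-c_{jl}}\neq1$. So the pairs with $a_{ij}\ne0$ form a partial matching of $I^+$ with $I^-$ that preserves the Cartan integers. The same holds for the $b_{ij}$. In \S\ref{subsec:remove} we treat the case where some vertex is missed by one of the two matchings, and in \S\ref{subsec:perfect} the case where both are bijections.

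\subsection{Removing a vertex}\label{subsec:remove}
A \emph{$\beta$-derivation} is a map $\delta$ of degree $\beta$ with $\delta(uv)=\delta(u)v+q(\beta,|u|)u\delta(v)$, where $q(\beta,\beta)$ is not a root of $1$. A \emph{quantum torus} is a twisted group algebra of a lattice, with homogeneous monomials. The arguments in the next lemma go back to \cite{DKP,GL}.

\begin{lemma}\label{lema:torus}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item A $\beta$-derivation of a quantum torus has the form $[d,-]_q$, with $d$ of degree $\beta$.
\item A graded completely prime ideal that is minimal over a graded $\delta$-stable ideal is $\delta$-stable.
\item Let $N$ be obtained from a quantum torus by finitely many Ore extensions, in each of which the new variable $x$ acts by an $|x|$-derivation $[x,-]_q$. Then $N$ has finitely many graded primes. Each graded prime quotient is a domain and becomes a quantum torus after successive Ore localizations at homogeneous elements.
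\end{enumerate}
\end{lemma}

\begin{proof}
(a) Decomposing $\delta$, we may assume that $\delta(t^n)=c(n)t^mt^n$ for a fixed monomial $t^m$ of degree $\beta$. Then $c(n+n')=c(n)+\psi(n)c(n')$, where the character $\psi$ is defined by $q(\beta,|t^n|)t^nt^m=\psi(n)t^mt^n$. Since $\psi(m)=q(\beta,\beta)\ne1$, the cocycle $c$ is a multiple of $1-\psi$.

(b) Let $\pg$ be the ideal. If $\delta^m(u)$ and $\delta^n(v)$ are the first derivatives of homogeneous $u,v$ outside $\pg$, then $\delta^{m+n}(uv)\notin\pg$ by the $q$-Leibniz rule. So the largest $\delta$-stable ideal in $\pg$ is prime, and equals $\pg$.

(c) Let $P$ be a graded prime of $N=N'[x;\sigma,\delta]$. Its contraction to $N'$ is $\delta$-prime, hence prime by (b) and induction. Factor it out and localize $N'$ to a quantum torus $\T$. By (a) we get $\T[x';\sigma]$, with $x'=x-d$. Conjugation by $x'$ has distinct eigenvalues on the terms of a homogeneous element $\sum c_nx'^n$. So the only graded primes of $\T[x';\sigma]$ that do not meet $\T$ are $0$ and $(x')$. They lead to $\T[x'^{\pm1};\sigma]$ and $\T$.
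\end{proof}

The definition of a linked algebra is symmetric in $I^+$ and $I^-$. Passing to $A^{\mathrm{op}}$ and transposing $q$ exchanges the $a_{ij}$ with the $b_{ij}$. So we may assume that there is $k\in I^+$ with $b_{kj}=0$ for all $j$. Let $J=I-\{k\}$ and $\delta_j=[x_j,-]_q$.

Let $N\subseteq A$ be generated by the nonzero $a_{ij}$, their inverses, and the elements $\delta_{i_1}\cdots\delta_{i_r}(x_k)$ with $i_1,\dots,i_r\in J\cap I^+$. In $\toba(V_{I^+})$ the latter generate a graded coideal subalgebra. It has a PBW basis of root vectors with Levendorskii--Soibelman relations \cite[\S14.1]{HS}. Hence $N$ is a quotient of an algebra as in Lemma \ref{lema:torus}(c).

The algebra $N$ is stable under all $\delta_j$, $j\in J$. This is clear for $j\in I^+$. For $j\in I^-$ we have $\delta_j(x_k)\in\ku a_{kj}$, and
\[\delta_i\delta_j-q_{ij}\delta_j\delta_i=[a_{ij}+b_{ij},-]_q=[a_{ij},-]_q\]
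preserves $N$. So $N$ is $\Omega$-normal. By Lemmas \ref{lema:normal} and \ref{lema:torus}, graded primes of $A$ contract to graded primes of $N$, which are finite in number. Thus $N$ is a domain, and the graded primes of $A$ that meet $N$ have nonzero intersection.

The remaining generators act on $N$ by skew derivations and automorphisms, so the nonzero homogeneous elements of $N$ form an Ore set in $A$. Let $D\subseteq A_D$ be the localizations of $N$ and $A$; then $D$ is a graded division ring. It remains to prove that $A_D$ is graded closed.

The $\delta_j$ preserve the quantum torus in $D$ given by Lemma \ref{lema:torus}(c). By (a) we can write $x_j=d_j+x_j'$ with $d_j\in D$ and $[x_j',D]_q=0$. This is the commutation rule of a braided tensor product. Hence every primitive element $r$ of the tensor algebra on the letters $J$ satisfies
\[r(x)=r(d)+r(x').\]
Let $r$ be a Serre relation within $I^+$ or $I^-$. Then $r(d)=-r(x')$, so $[r(d),r(d)]_q=0$, and $r(d)=r(x')=0$ by \eqref{eq:aniso}. For $i\in J\cap I^+$ and $j\in I^-$ we get
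\[[x_i',x_j']_q=a_{ij}'+b_{ij},\qquad a'_{ij}\coloneqq a_{ij}-[d_i,d_j]_q\in D.\]
Let $A'$ be generated by the $x_j'$, the nonzero $b_{ij}$ and their inverses. Then $A_D=DA'$ and $[A',D]_q=0$. In particular $a'_{ij}$ is a right central element of $A'$. So $A'$ is a linked algebra on $J$. It is graded rational by Lemma \ref{lema:normal}, hence graded closed by induction.

Finally we show that every nonzero graded ideal of $A_D$ meets $A'$. Let $D'$ be the graded simple quotient ring of $A'$ \cite{GS}. We must see that the localization $DD'$ of $A_D$ is graded simple. In a nonzero graded ideal take a homogeneous element $z=\sum_{s=1}^nd_su_s\ne0$, with $d_s\in D$ and $u_s\in D'$ homogeneous and $n$ minimal. Multiplying on both sides by $D'$ and on the left by $D$, we obtain in the ideal an element $z'=1+\sum_{s\ge2}d_1^{-1}d_su_s'$ of degree $0$. It is not zero, for otherwise we could eliminate $d_1$ from $z$. By minimality $z'$ commutes with $D$ and $D'$. So $z'$ is a nonzero scalar. This completes the first case.

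\subsection{Two perfect matchings}\label{subsec:perfect}
Use the $a_{ij}$ to identify $I^-$ with $I^+$, and denote the generators by $E_i,F_i$, $i\in I^+$. The $b_{ij}$ then define a permutation $\theta$ of $I^+$ that preserves the $c_{ij}$ and the $q_{ii}$. On the root lattice $\Z^{I^+}$ choose a $\theta$-invariant symmetric bicharacter $p$ with $p(\gamma,\gamma)=q(\gamma,\gamma)$, given on each component $C$ by $q_C^{(\ ,\ )}$. Put $p_{ij}=p(\alpha_i,\alpha_j)$.

Twisting $A$ by a $2$-cocycle on $\Lambda$ multiplies $q$ by an arbitrary alternating bicharacter. It does not affect graded ideals or bimodule maps of degree $0$. So we may assume that
\[q(|E_i|,|E_j|)=q(|F_i|,|E_j|)=p_{ij},\qquad q(|E_i|,|F_j|)=q(|F_i|,|F_j|)=p_{ij}^{-1}.\]
Then the nonzero $a_{ij}$ are central units of independent degrees, and setting them equal to $1$ is equally harmless. Now $A$ is graded by the root lattice, with $|E_i|=\alpha_i=-|F_i|$, and
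\[E_iF_j-p_{ij}^{-1}F_jE_i=\delta_{ij}+\delta_{\theta i,j}\,b_i,\qquad b_iu=p(\alpha_i+\alpha_{\theta i},|u|)\,ub_i.\]

Let $U$ be the quantized enveloping algebra attached to $p$. We take generators $e_i,f_i,k_i^{\pm1}$ with $\Delta(x)=x\ot1+k_i\ot x$ for $x=e_i,f_i$, and $e_if_j-p_{ij}^{-1}f_je_i=\delta_{ij}(1-k_i^2)$. The relations of $A$ show that it is a $U$-module algebra by
\[k_i\cdot u=p(\alpha_i,|u|)u,\quad e_i\cdot u=E_iu-(k_i\cdot u)E_i,\quad f_i\cdot u=F_iu-(k_i\cdot u)F_i.\]
Its locally finite part $A_f$ is a subalgebra and a semisimple module. Below $X$ and $Y$ are finite-dimensional $U$-modules with weights in the root lattice, $L(\mu)$ is the simple module of highest weight $\mu$, and $X^\theta$ is $X$ with the action composed with $\theta$.

\begin{lemma}\label{lema:mult}
$\dim\Hom_U(X,A)<\infty$.
\end{lemma}

\begin{proof}
Let $\mathcal Q$ be the graded quotient ring of $A$. Consider graded right $\mathcal Q$-modules with a compatible action of $U$. A subobject of $\mathcal Q$ is stable under left multiplication by $A$, so $\mathcal Q$ is simple. Its endomorphisms are central elements of degree $0$, hence scalars. Finally $\Hom_U(X,A)$ embeds in $\Hom(X\ot\mathcal Q,\mathcal Q)$, and $X\ot\mathcal Q$ has finite length.
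\end{proof}

We use the $L$-operators of \cite{FRT}, see also \cite{KS}. Let $\cR\in U^{\ge0}\widehat\ot U^{\le0}$ be the $R$-matrix, $l_X^+=(\rho_X\ot\id)(\cR_{21})$ and $l^-_X=(\rho_X\ot\id)(\cR^{-1})$. These are multiplicative matrices whose entries generate $U$. The skew pairing $\tau$ of $U^{\ge0}$ and $U^{\le0}$ with $\tau(l_Y^+,l_X^-)=\cR_{XY}$ has $\tau(k_i,k_j)=p_{ij}$ and $\tau(e_i,f_j)=-p_{ii}\delta_{ij}$.

Adjoin to $A$ commuting units $\kappa_i$ that implement the action of the $k_i$, and put $\kappa'_{\theta i}=-p_{ii}^{-1}p_{i,\theta i}\,b_i\kappa_i^{-1}$. The $\kappa'_j$ commute with each other and also implement the action of the $k_j$ on $A$. Define algebra maps $\phi_+$ on $U^{\ge0}$ and $\phi_-$ on $U^{\le0}$ by
\[\phi_+(e_i)=E_i,\quad\phi_+(k_i)=\kappa_i,\qquad\phi_-(f_i)=F_i,\quad\phi_-(k_i)=\kappa_i'.\]
For $x\in U^{\ge0}$ and $y\in U^{\le0}$ we have
\[\tau(x_{(1)},y_{(1)})\,\phi_+(x_{(2)})\phi_-(y_{(2)})=\phi_-(y_{(1)})\phi_+(x_{(1)})\,\tau(x_{(2)},\theta^{-1}y_{(2)}).\]
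As for a Drinfeld double, it suffices to check this on generators, where it restates the relations above. So the matrices $L^\pm_X=\phi_\pm(l^\pm_X)$ satisfy
\begin{equation}\label{eq:RLL}
\cR_{XY}L^\pm_YL^\pm_X=L^\pm_XL^\pm_Y\cR_{XY},\qquad\cR_{XY}L^+_YL^-_X=L^-_XL^+_Y\cR_{X^\theta Y}.
\end{equation}
Moreover $l_X^\pm\cdot u=L_X^\pm u(L_X^\pm)^{-1}$ for $u\in A$. Define
\[\cK_X=L^+_{X^\theta}(L^-_X)^{-1}.\]
In this product the Cartan factors attached to a weight $\theta\mu$ of $X$ combine into a multiple of $b^{-\mu}\coloneqq\prod b_i^{-m_i}$, where $\mu=\sum m_i\alpha_i$. So $\cK_X$ has entries in $A$. If $X=L(\theta\mu)$, then by triangularity the diagonal entry at the highest weight is a nonzero multiple of $b^{-\mu}$.

\begin{lemma}\label{lema:K}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $\cK_X$ has entries in $A_f$, and left multiplication by $\cK_X$ is an injective $U$-linear map $X\ot A_f\to X^\theta\ot A_f$.
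\item Every nonzero graded ideal of $A$ meets $A_f$.
\item Suppose that $X^\theta\simeq X$ and identify them. Then the operators $\cK_X$ and $\cK'_X\coloneqq\cK_X\circ(\cR_{21}\cR)^{-1}$ on $X\ot A_f$ are algebraic over $\ku$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) From \eqref{eq:RLL} and $\cR_{Y^\theta X^\theta}=\cR_{YX}$ we get
\[\cK_X\cR_{XY}L_Y^+=\cR_{X^\theta Y}L_Y^+\cK_X,\qquad\cK_X\cR_{YX}^{-1}L_Y^-=\cR^{-1}_{YX^\theta}L_Y^-\cK_X.\]
Now $l_Y^+$ and $l_Y^-$ send $\xi\in X\ot A$ to $\cR_{XY}L_Y^+\xi(L_Y^+)^{-1}$ and $\cR_{YX}^{-1}L_Y^-\xi(L_Y^-)^{-1}$. So $\cK_X$ is $U$-linear on $X\ot A$. Applying it to $X\ot1$ shows that its entries lie in $A_f$. It is injective because the $L^\pm$ are invertible.

(b) By (a), $b^{-\mu}\in A_f$ for every dominant $\mu$ in the root lattice. We compute
\[e_i\cdot b^{-\mu}=(1-p(\alpha_i,\mu)^{-2})E_ib^{-\mu},\qquad f_i\cdot b^{-\mu}=(1-p(\alpha_i,\theta\mu)^{2})F_ib^{-\mu}.\]
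So for $\mu$ sufficiently regular, $E_ib^{-\mu}$, $F_ib^{-\mu}$ and $b_i^{\pm1}b^{-\mu}$ lie in $A_f$. Hence any element of $A$ times a high power of $b^{-\mu}$ lies in $A_f$.

(c) The operator $\cK_X$ is right $A_f$-linear. Next, $X\ot A_f$ is a left $A_f$-module by $u*\xi=(l^+_X\cdot u)\xi$. It is free on $X\ot1$, because $u*w=\cR_{21}(w\ot u)$ for $w\in X$. We have
\[\cK_X'(u*w)=\cK_X\,(l_X^-\cdot u)\,w=L^+_{X^\theta}\,u\,(L_X^-)^{-1}w=u*\cK_Xw,\]
so $\cK'_X$ is left $A_f$-linear. Thus every polynomial in $\cK_X$, or in $\cK_X'$, is determined by its restriction to $X\ot1$. This lies in $\Hom_U(X,X\ot A_f)$, which is finite-dimensional by Lemma \ref{lema:mult}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:linked}]
Let $M$ be the intersection of $A_f$ with a nonzero graded ideal. Let $\Pi$ be the set of highest weights of $M$ of minimal height. We show that $\Pi$ lies in a finite set independent of $M$. Write $\mu=\sum\mu_i\omega_i$ in terms of the fundamental weights, and fix $e\in\N$ such that all $e\omega_i$ lie in the root lattice.

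Suppose that $\mu\in\Pi$ and $\mu_i\ge e$. Let $X=L(e\omega_i)^*$. Then $L(\mu-e\omega_i)$ occurs in $X\ot M$, hence in $X^\theta\ot M$ by Lemma \ref{lema:K}(a). So $M$ has a highest weight $\mu'\le\mu-e\omega_i+e\omega_{\theta^{-1}i}$. The right side has the same height as $\mu$, so it equals $\mu'$ and belongs to $\Pi$.

Let $O$ be an orbit of $\theta$, and suppose that $\mu_i\ge e|O|$ for some $i\in O$. By the previous paragraph we may replace $\mu$, without changing $\sum_{i\in O}\mu_i$, by an element of $\Pi$ such that $\mu-\nu$ is dominant, where $\nu=e\sum_{i\in O}\omega_i$. Let $X=L(\nu)^*\simeq X^\theta$. If $L(\mu-\nu)$ occurs in $X\ot L(\mu')$, then $\mu'\le\mu$. Hence the $L(\mu-\nu)$-isotypic component of $X\ot M$, which is not zero, comes entirely from copies of $L(\mu)$. On it $\cR_{21}\cR$ acts by the ratio of the values of the ribbon element, which is $c_\nu\,p(\mu,\nu)^{2}$ with $c_\nu$ independent of $\mu$. The component is stable under $\cK_X$ and $\cK'_X$. So this scalar is the quotient of a nonzero eigenvalue of $\cK_X$ by one of $\cK'_X$, and by Lemma \ref{lema:K}(c) it has finitely many possible values. If $\mu=\sum m_j\alpha_j$, then
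\[p(\mu,\nu)^2=p_{ii}^{\,e\sum_{j\in O}m_j},\qquad 0\le\mu_j\le2m_j.\]
As $p_{ii}$ is not a root of $1$, the sum $\sum_{j\in O}\mu_j$ is bounded independently of $M$.

By Lemma \ref{lema:mult} there is now a finite-dimensional subspace $W\subseteq A$ that meets every nonzero graded ideal. Choose such an ideal whose intersection with $W$ is minimal. Since $A$ is graded prime, this intersection lies in every nonzero graded ideal.
\end{proof}

\section{Almost commutative Hopf algebras}\label{sec:almost}

\begin{theorem}\label{thm:almost}
An almost commutative Hopf algebra $K$ satisfies $\DM$.
\end{theorem}

We write $K_0=\ku\Gamma$. We shall find a group $\Zb$ of automorphisms of $K$ and subalgebras $M_0\subseteq M\subseteq K$ such that $\Zb$-ideals are determined by their intersections with $M$. The primes that meet $M_0$ are treated in \S\ref{subsec:meet} and the others in \S\ref{subsec:avoid}. When $K=U(\g)$ we have $M=K$, and $M_0$ is the enveloping algebra of the nilradical.

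\subsection{Dequantization}
Let $\cO$ be a Poisson Hopf algebra with a Hopf algebra filtration such that $\cO_0=\ku\Gamma$, $\{\cO_m,\cO_n\}\subseteq\cO_{m+n-1}$, and $\gr\cO$ is an affine domain. Then $\cO=\cO(\Nb)$ for a connected solvable Poisson algebraic group $\Nb$ with character group $\Gamma$. Let $\ngo$ be its Lie algebra and $\g=\ngo^*$, filtered by the images $\g_m$ of the $\cO_m$. Let $\dg=\ngo\oplus\g$ be the double, and $t\in\dg\ot\dg$ the inverse of its invariant form.

A \emph{$(\dg,\Nb)$-module} is a $\dg$-module with a compatible rational action of $\Nb$. For instance $\cO$ is one: $u\in\dg$ acts by the dressing vector field, whose value at $x$ is, up to sign, the left translate of the $\ngo$-component of $\Ad(x^{-1})u$. A filtration of a $(\dg,\Nb)$-module $X$ is \emph{admissible} if it is bounded below, the coaction of $\cO$ is filtered, and $\g_mX_n\subseteq X_{m+n-1}$. Let $\cC$ be the category of modules that have such a filtration. It is closed under subquotients, direct sums and tensor products. It contains $\cO$. It also contains $\dg$: take a basis of $\g$ adapted to the filtration, and give degree $1-m$ to the vector of $\ngo$ dual to one of degree $m$.

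On a tensor product $t$ lowers the degree. So a Drinfeld associator $\Phi$ defines a braided monoidal category $\cC_\Phi$, with braiding the flip composed with $e^{t/2}$ \cite{Dr}. A commutative algebra in $\cC$ is \emph{$t$-commutative} if its product vanishes on the image of $t$. It is then a commutative algebra in $\cC_\Phi$, with the same product. The algebra $\cO$ is $t$-commutative. We need the following form of Etingof--Kazhdan theory \cite{EK}, which comes from the work of \v Severa and Pulmann.

\begin{prop}\label{prop:EK}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item The filtered space $\cO$ has a structure $K$ of almost commutative Hopf algebra with $\gr K=\gr\cO$. It is functorial in $\cO$, and it is the original structure if the bracket is zero. Every almost commutative Hopf algebra arises in this way.
\item There is a braided monoidal functor $\Qf\colon\cC_\Phi\to\yd{K}$ that is the identity on underlying vector spaces and maps. Up to terms of lower degree, its tensor constraint is the identity, the coaction is that of $\cO$, and the action is trivial. It sends the algebra $\cO$ to $K$ with the adjoint action.
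\end{enumerate}
\end{prop}

\begin{proof}
(a) By \cite[Theorems 3.4 and 5.1]{PS}, Hopf algebras with invertible antipode in a linear symmetric monoidal category are equivalent to braided nerves, and Poisson Hopf algebras to infinitesimally braided nerves. We apply this to filtered vector spaces. An associator is an isomorphism between the completions of the categories of parenthesized braids and of chord diagrams \cite{Dr,BN}. So it exchanges the nerves on which chords lower the degree with those on which pure braids are the identity up to lower degree. The nerve of an almost commutative $K$ is of the second kind, since the nerve of $\gr K$ is symmetric.

(b) This is \cite[Theorem 1, Proposition 2 and Remark 5]{Se} with the arrows reversed, for the algebra $\cO$ and the functor of $\Nb$-invariants. Explicitly $\Qf(X)=(\cO\ot X)^\Nb\simeq X$, and $n\mapsto(\cO^{\ot n})^\Nb$ is the nerve. By construction $\Qf(\cO)=K$ as a comodule algebra. It satisfies \eqref{eq:brcomm}, which forces the action to be the adjoint one.
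\end{proof}

We use the same letter for a $t$-commutative algebra and its image under $\Qf$, and speak of the \emph{classical} and the \emph{quantum} product. They induce the same associated graded algebra. The following consequence is proved by induction on the degree.
\begin{equation}\label{eq:loc}
\parbox{0.86\textwidth}{Let $B'$ be $\N_0$-filtered and classically equal to $B[\Sigma^{-1}]$, where $B$ is a subalgebra in $\cC$ and $\Sigma\subseteq B$ is a monoid of units of $B'_0$. Then $B'=B\Sigma^{-1}$ also for the quantum product.}
\end{equation}
We also recall from \cite{Ma} that if $B$ is a left coideal subalgebra of a pointed Hopf algebra whose group-likes are invertible in $B$, then all relative Hopf modules over $B$ are free.

\begin{lemma}\label{lema:logs}
It suffices to prove Theorem \ref{thm:almost} when $\cO$ contains primitive elements $\xi_g$, additive in $g\in\Gamma$, with $\{\xi_g,-\}=g^{-1}\{g,-\}$.
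\end{lemma}

\begin{proof}
The operators $g^{-1}\{g,-\}$ are commuting derivations of the Poisson Hopf algebra $\cO$. So we can adjoin such elements, in degree $1$, as polynomial variables indexed by a basis of $\Gamma$. Let $\widetilde K\supseteq K$ be the quantization. The bracket vanishes on $\ku\Gamma[\xi]$, so the $\xi_g$ are commuting primitive elements of $\widetilde K$. The translations $\xi_g\mapsto\xi_g+c_g$ are automorphisms in $\cC$. So they act on $\widetilde K$ by algebra automorphisms, with invariants $K$. Hence $\widetilde K$ is the Ore extension of $K$ by the derivations $\ad\xi_g$. These are locally nilpotent, as one sees by giving degree $0$ to the $\xi_g$.

The translation-stable ideals of $\widetilde K$ are the $I\widetilde K$ with $I$ an $\ad\xi$-stable ideal of $K$, and equivariant bimodule maps correspond. By two applications of \ref{F:lorenz}, $\DM$ descends from $\widetilde K$ to $K$.
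\end{proof}

From now on we assume that the $\xi_g$ exist. They are primitive in $K$ too.

\subsection{The subalgebras \texorpdfstring{$M_0$ and $M$}{M0 and M}}
Let $\Gb\subseteq GL(\dg)$ be the algebraic hull of $\ad\dg$, and $\Lb$ its quotient by the unipotent radical. All rational $\Gb$-modules lie in $\cC$. Let $\ug$ be the kernel of $\dg\to\operatorname{Lie}\Lb$, and $\ag=\ug^\perp$.

On a tensor product of two objects of $\Rep\Lb$ the operator $t$ is nilpotent. It is also semisimple, being a combination of commuting Casimir operators. So it vanishes, which means that $\ag\subseteq\ug$. Since $\ag\simeq(\dg/\ug)^*$ is an $\Lb$-module, $\ag$ is an abelian ideal. Also $t\in\ag\ot\dg+\dg\ot\ug$. Therefore
\begin{equation}\label{eq:transparent}
t=0\text{ on }X\ot E,\quad\text{if $\ag X=0$ and $E$ is an $\Lb$-module.}
\end{equation}

We define subobjects of $\cO$, and hence of $K$, by
\[M_0=\{f:\ag f=0\},\qquad M_1=\{f:\ag f\subseteq M_0\},\qquad M_n=M_1^n,\qquad M=\textstyle\bigcup_nM_n.\]
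Let $\Zb$ be the normalizer of $\g$ in $\Nb$. Right translations by $\Zb$ commute with $\dg$. So $\Zb$ acts rationally on $K$ by automorphisms of algebras in $\yd{K}$, preserving each $M_n$.

\begin{lemma}\label{lema:M}
\begin{enumerate}[leftmargin=*,label=\rm{(\alph*)}]
\item $M_1$ is a finite $M_0$-module, and differentiation along $\ag$ embeds $\oplus_nM_n/M_{n-1}$ in the algebra $M_0\ot\Sym(\ag^*)$.
\item $K^\Zb\subseteq M(M\cap\Gamma)^{-1}$, and $K$ is generated by $M$, $\Gamma$ and the $\xi_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector fields from $\ag$ span the left invariant distribution given by the subalgebra $\ngo_\ag=\ngo\cap(\g+\ag)$. So $M_0=\cO(\Nb/\Nb')$, where $\Nb'$ is the algebraic hull of $\ngo_\ag$. The Lie algebra $\g+\ag$ acts on the affine space $W=\ag/(\ag\cap\g)$: the action of $\g$ is linear, and $\ag$ acts by translations. The stabilizer of $0$ is $\g$, so evaluation at $0$ is a bijection $\ngo_\ag\to W$.

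We claim that the action of $\ngo_\ag$ integrates to $\Nb'$. The element $d\xi_g-dg\in\g$ is central in $\dg$. So it lies in $\ug$, and is orthogonal to $\ag$ and to $\g$. Thus $d\xi_g=dg$ on $\ngo_\ag$. Let $\ngo_0\subseteq\ngo_\ag$ be the common kernel of these forms. Let $\Nb''$ be the algebraic hull of $\ngo_\ag$ in $\Nb\times\operatorname{Aff}(W)$. There $\ngo_0$ consists of nilpotent elements, and $\ngo_\ag/\ngo_0$ is abelian. Hence any nilpotent $y\in\operatorname{Lie}\Nb''$ is congruent modulo $\ngo_0$ to the nilpotent part of some $x\in\ngo_\ag$, and then $d\xi_g(y)=d\xi_g(x)=dg(x)$. Therefore
\begin{equation}\label{eq:n0}
\text{the common kernel in $\Nb''$ of all $g$ and $\xi_g$ is }\exp\ngo_0.
\end{equation}
(This kernel is unipotent, because the linear part of the action on $W$ factors through $\Nb'$.) In particular $\Nb''\to\Nb'$ is injective, and the claim follows.

Let $Y=\Nb\times^{\Nb'}W$. This is a bundle of affine spaces over $\Nb/\Nb'$, which is affine since $\Nb$ is solvable. The ideal $\ag$ acts on $Y$ by translations, transitively on each fiber. The map $\Nb\to Y$, $x\mapsto[x,0]$, is dominant and $\ag$-equivariant. Functions on $Y$ that are affine on the fibers pull back to elements of $M_1$, and they realize every possible derivative along $\ag$. So they give all of $M_1$. Hence $M=\cO(Y)$, filtered by the degree on the fibers. This proves (a).

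Let $\Zb'\subseteq\Nb'$ be the stabilizer of $0$. The action of $\g+\ag$ on $W$ is $\Nb'$-equivariant, so $\Zb'\subseteq\Zb$. An open orbit of a connected solvable group in an affine variety is the nonvanishing set of a semi-invariant. So $\cO^{\Zb'}=M[(M\cap\Gamma)^{-1}]$, and by \eqref{eq:loc} $K^{\Zb'}=M(M\cap\Gamma)^{-1}$. By \eqref{eq:n0} the characters $g$ and the additive characters $\xi_g$ separate the points of $\Zb'$. So $\Zb'$ is the product of a diagonalizable group and a vector group. The $\xi_g$ give slices for the second factor, and $\Gamma$ gives units of every weight for the first. Hence $K$ is generated by $K^{\Zb'}$, $\Gamma$ and the $\xi_g$.
\end{proof}

\begin{lemma}\label{lema:slice}
A $\Zb$-ideal of $K$, or of $M_0$, is generated by its $\Zb$-invariants.
\end{lemma}

\begin{proof}
Both algebras are left coideal subalgebras $B$ whose group-likes are invertible in $B$. This property passes to invariants. So it suffices to treat the additive group and diagonalizable groups, acting on $B$ by comodule algebra automorphisms. Every nonzero left coideal contains a group-like. So in the diagonalizable case every nonzero weight space contains a unit, and we are done. In the additive case let $\partial\neq0$ be the derivation. There is a group-like $g=\partial b$ in $\ker\partial$, and $w=bg^{-1}$ has $\partial w=1$. If $a$ lies in the ideal and $\partial^{n+1}a=0$, then $\partial^n$ kills $a-(\partial^na)w^n/n!$, and we conclude by induction.
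\end{proof}

We fix a $\Zb$-rational quotient $\overline K=K/P$ and denote images in it by a bar. By \ref{F:lorenz}, Theorem \ref{thm:almost} follows from Propositions \ref{prop:meet} and \ref{prop:avoid}.

\subsection{Primes that meet \texorpdfstring{$\overline M_0$}{M0}}\label{subsec:meet}

\begin{prop}\label{prop:meet}
The $\Zb$-primes of $\overline K$ that meet $\overline M_0$ have nonzero intersection.
\end{prop}

\begin{proof}
Let $B=M_0^\Zb$. By Lemma \ref{lema:slice} these primes meet $\overline B$, which is $K$-rational by Lemma \ref{lema:normal}. We show that $\overline B$ is $K$-closed.

\emph{Step 1: a locally finite model.} Let $\Gb_0$ be the normalizer of $\g$ in $\Gb$, and $\Gb_1=\exp(\ad\ag)\Gb_0$. The derived algebra of $\operatorname{Lie}\Gb$ lies in $\ad\dg$, so $\operatorname{Lie}\Gb=\ad\ngo+\operatorname{Lie}\Gb_0$. Thus $\Nb/\Zb$ is open in $\Gb/\Gb_0$. The fibers of $\Gb/\Gb_0\to\Gb/\Gb_1$ are irreducible orbits of $\exp(\ad\ag)$. Hence $B$ is the ring of functions on the open $\Nb$-orbit in $\Gb/\Gb_1$.

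Choose $E\in\Rep\Gb$ and a line $\ku v\subseteq E$ with stabilizer $\Gb_1$. Let $S$ be the graded ring of functions on the closure of $\ku^\times\Gb v$, and $\widehat B$ that on the open subset $\ku^\times\Nb v$. Then $\widehat B=S[\Sigma^{-1}]$, where $\Sigma$ is the monoid of homogeneous $\Nb$-semi-invariants in $S$. It is strongly graded with component of degree zero $B$, and $\ag\widehat B=0$.

The map $(x,s)\mapsto s\,xv$ embeds $\widehat B$ in $\cO[s^{\pm1}]$. Filter the latter by giving degree $0$ to $s$. Let $\chi\in\g^*=\ngo$ be the weight of $v$. Then $u\in\g_m$ acts by its dressing field plus $\pm\chi(\Ad(x^{-1})u)\,s\partial_s$. The coefficient lies in $\cO_{m-1}$, because $\g_0$ acts nilpotently on $E$ and so $\chi(\g_0)=0$. Thus the filtration is admissible. Next, $\chi$ vanishes on $\g\cap\ug$, so $\chi\in(\g\cap\ug)^\perp=\g+\ag$. Therefore $t(v\ot v)=\chi v\ot v+v\ot\chi v$ is a multiple of $v\ot v$. It is zero since $t$ is nilpotent. So $\widehat B$ is $t$-commutative.

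We now use the quantum product. The $K$-ideals of $B$ and their equivariant maps correspond to the graded ones of $\widehat B$. By \eqref{eq:loc}, $\widehat B=S\Sigma^{-1}$. Let $\overline S$ be the image of $S$ in $\widehat B/(P\cap B)\widehat B$, and let $\Omega$ consist of $K$ and the grading. By Lemma \ref{lema:normal}, all $\Omega$-stable subalgebras of $\overline S$ are $\Omega$-rational. It suffices to show that $\overline S$ is $\Omega$-closed.

\emph{Step 2: commutative subalgebras.} Let $\cE$ be the category of $K$-modules that are subquotients of objects of $\Qf(\Rep\Lb)$. The braiding $c(x\ot y)=x_{(-1)}\cdot y\ot x_{(0)}$ is natural for $K$-module maps and subquotients in the second variable, and $c^{-1}$ is so in the first. By \eqref{eq:transparent} $c^2=\id$ on $\Qf(\Rep\Lb)$, so $c$ descends to a symmetry of $\cE$. This category is rigid and finitely generated, and each object is killed by some exterior power. By Deligne's theorem \cite{De} it is the category of representations of an affine algebraic group $\mathbf M$.

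By \eqref{eq:transparent} also $c^2=\id$ between $S$ and $\Qf(\Rep\Lb)$. So for $Y\in\cE$ the map $c\colon S\ot Y\to Y\ot S$ equals the inverse of a braiding with $Y$ in the first place. It therefore descends to $\overline S$, and restricts to the symmetry of $\cE$ on any submodule of $\overline S$ that lies in $\cE$. Let $C\subseteq\overline S$ be the subalgebra generated by a graded submodule lying in $\cE$. By \eqref{eq:brcomm}, $C$ is commutative for that symmetry. Thus $C$ corresponds to an affine commutative algebra with an action of $\mathbf M\times\Gb_m$. By rationality and Rosenlicht's theorem, its spectrum is reduced and has a dense orbit. In particular $C$ is $\Omega$-closed, and its dimension is at most $\dim\mathbf M+1$. Choose $C$ of maximal dimension.

The graded components of $S$ are finite-dimensional $\Gb$-modules, whose composition factors are $\Lb$-modules. So every simple $K$-submodule of $\overline S$ lies in $\cE$. Hence a nonzero $\Omega$-ideal $J$ of $\overline S$ meets some $C'\supseteq C$ of the same kind. The quotient $C'/(J\cap C')$ has smaller dimension than $C$, so $J$ meets $C$. Therefore $\overline S$ is $\Omega$-closed.
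\end{proof}

\subsection{Primes that do not meet \texorpdfstring{$\overline M_0$}{M0}}\label{subsec:avoid}

\begin{lemma}\label{lema:nilradical}
Let $B$ be a noetherian $K$-module algebra on which $\Gamma$ acts locally unipotently. Then the minimal primes of $B$ are $K$-stable.
\end{lemma}

\begin{proof}
A minimal prime $\pg$ is stable under a power of each $g\in\Gamma$, hence under $g$. It suffices to show that $\pg_0=\{b:K\cdot b\subseteq\pg\}$ is prime. For $b\notin\pg_0$ let $n$ be minimal with $K_n\cdot b\not\subseteq\pg$. The \emph{symbol} of $b$ is the $\Gamma$-linear map $\gr_nK\to B/\pg$, $h\mapsto h\cdot b$.

Now $\gr K$ is the bosonization over $\Gamma$ of a connected graded commutative Hopf algebra, whose graded dual is an enveloping algebra $U(\mathfrak m)$. So symbols lie in $B/\pg\ot U(\mathfrak m)$. Convolution is the product of this algebra, twisted by the action of $\Gamma$ on $B/\pg$. Let $a,b\notin\pg_0$ have symbols with leading coefficients $a_0,b_0$ for a homogeneous PBW basis, and let $r\in B-\pg$. The convolution of the symbols of $a,r,b$ has leading coefficient $(g\cdot a_0)(g'\cdot r)b_0$, for some $g,g'\in\Gamma$ independent of $r$. This is nonzero for a suitable $r$, and then $arb\notin\pg_0$.
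\end{proof}

\begin{prop}\label{prop:avoid}
The nonzero $\Zb$-primes of $\overline K$ that do not meet $\overline M_0$ have nonzero intersection.
\end{prop}

\begin{proof}
We enlarge $M$ so that Lemma \ref{lema:centralizing} applies. Let $\cL=\Qf(\cO(\Lb))$. Let $T=M\ot\cL$ be the braided tensor product of algebras in $\yd{K}$, filtered by $T_n=M_n\ot\cL$. A $K$-ideal $J$ of $M$ gives an ideal $J\ot\cL$ of $T$. So we have the quotient $\overline T=\overline M\ot\cL$.

\emph{Step 1: rationality.} The group $\Lb$ acts on $\cL$ by right translations. As $\Qf$ restricts to a fiber functor on $\Rep\Lb$, the algebra $\cL$ is an $\cO(\Lb)$-Galois object. So $\Lb$-equivariant $\cL$-modules are generated by their invariants, and every $\Lb$-ideal of $\overline T$ has the form $J\ot\cL$. Let $\Omega$ consist of $\Lb$, $\Zb$ and the actions of $\Gamma$ and of the $\xi_g$. These are automorphisms and derivations preserving each $T_n$. By Lemma \ref{lema:M}(b), $\overline M$ is $\Omega$-normal in $\overline K$, where $\Lb$ acts trivially. So $\overline M$ is $\Omega$-rational, and taking $\Lb$-invariants we see that $\overline T$ is $\Omega$-rational. In the same way, a $\Zb$-prime $Q$ of $\overline K$ gives an $\Omega$-prime $(Q\cap\overline M)\ot\cL$ of $\overline T$. It is nonzero if $Q\ne0$, by Lemmas \ref{lema:M}(b) and \ref{lema:slice}.

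\emph{Step 2: finiteness.} For the filtration induced from $K$, both $\gr K$ and $\gr M_1$ are free over $\gr M_0$ by \cite{Ma}. So $\gr M_0$ is noetherian and $\gr M_1$ is finite over it. Give $M$ the algebra filtration generated by that of $M_1$. Give $\cL$ the one generated by a positive admissible filtration on a finite-dimensional generating submodule. The associated graded algebras of $T_0$ and $T$ are then commutative and noetherian, so $T_0$ and $T$ are noetherian. By Lemma \ref{lema:nilradical} the nilradical of $\overline T_0$ is $J\ot\cL$, with $J$ a nilpotent $(K,\Zb)$-ideal of $\overline M_0$. By Lemma \ref{lema:normal} $J=0$. Thus $D=\Frac\overline T_0$ is semisimple artinian.

\emph{Step 3: commutation relations.} Since $\ag^*$ is an $\Lb$-module, $\Sym(\ag^*)\ot\cO(\Lb)$ is a polynomial ring over $\cO(\Lb)$ in invariant variables $v_1,\dots,v_m$. By Lemma \ref{lema:M}(a) and \eqref{eq:transparent} we obtain an embedding of graded algebras
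\[\textstyle\bigoplus_nT_n/T_{n-1}\hookrightarrow T_0[v_1,\dots,v_m],\]
with central variables on the right. It splits as a map of left $T_0$-modules, because the cokernel in Lemma \ref{lema:M}(a) is a Hopf module over $M_0$, hence free. So $\oplus_n\overline T_n/\overline T_{n-1}$ is a quotient of a graded subalgebra of $\overline T_0[v_1,\dots,v_m]$. In particular each $\overline T_n/\overline T_{n-1}$ is a subquotient of a finite sum of copies of the bimodule $\overline T_0$. Its left and right localizations to $D$ therefore agree, and the regular elements of $\overline T_0$ form an Ore set in $\overline T$.

Let $T'=\bigcup T'_n$ be the localization, so that $T_0'=D$. The bimodule $T_1'/D$ is a subquotient of $\oplus_iDv_i$. So it is spanned by the images of finitely many central linear forms in the $v_i$. Lifts $y_i\in T_1'$ of these satisfy $[y_i,D]\subseteq D$ and $[y_i,y_j]\in T_1'$, and they generate $T'$ over $D$. By \ref{F:ore} and Lemma \ref{lema:centralizing}, $T'$ is $\Omega$-closed.

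For $Q$ as in the statement, $(Q\cap\overline M)\ot\cL$ is a nonzero $\Omega$-prime that survives in $T'$. So all these ideals contain a fixed nonzero $\Omega$-ideal $J\ot\cL$, and all the $Q$ contain $J$.
\end{proof}

\section{The Dixmier--Moeglin equivalence}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $H$ be an affine pointed Hopf algebra of finite Gelfand--Kirillov dimension such that $\gr H$ is a domain. Then $H$ is noetherian and satisfies the Dixmier--Moeglin equivalence.
\end{theorem}

\begin{proof}
By Lemma \ref{lema:diagram} $H_\Gamma$ is affine and noetherian, so $H=H_\Gamma*(G/\Gamma)$ is noetherian. By \ref{F:null} we must prove $\DM$, and by Lemma \ref{lema:crossed} we may assume that $H=H_\Gamma$.

Suppose first that $I=\emptyset$. The twist in Proposition \ref{prop:untwist} preserves graded ideals, their products, and bimodule maps of degree $0$. So the claim follows from Theorem \ref{thm:almost} and \ref{F:lorenz}.

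In general, the case just proved applies to the Hopf subalgebra $K$ of Proposition \ref{prop:structure}. Let $C$ be the subalgebra of the group ring $H[\Lambda]=\oplus_\lambda Hs^\lambda$ generated by
\[x_is^{\alpha_i},\qquad a_{ij}=\lambda_{ij}s^{\alpha_i+\alpha_j},\qquad b_{ij}=-\lambda_{ij}g_ig_js^{\alpha_i+\alpha_j}.\]
By Proposition \ref{prop:structure} it is a linked algebra. By Theorem \ref{thm:linked} and Lemma \ref{lema:tensor}, $K\ot C$ satisfies $\DM$.

Extend $\alpha_i\mapsto\tau_i$ to an action $\tau$ of $\Lambda$ on $K$. Let $K\ot_\tau C$ be the twisted tensor product, with $ac=c\,\tau_{|c|}(a)$. The product of the Zariski closure of $\tau(\Lambda)$ with the torus that grades $C$ acts rationally on $K\ot C$ and on $K\ot_\tau C$. The stable ideals, their products and the equivariant bimodule maps are the same in both. By \ref{F:lorenz}, $K\ot_\tau C$ satisfies $\DM$. By Proposition \ref{prop:structure}, the assignment $s^\lambda\mapsto1$ makes $H$ a quotient of $K\ot_\tau C$. So $H$ satisfies $\DM$.
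\end{proof}

\begin{coro}\label{coro:BS}
Let $H$ be a pointed Hopf algebra such that $\gr H$ is a domain, $G=G(H)$ is polycyclic-by-finite, and the diagram $R$ is affine of finite $\GK$. Then conditions {\rm (i)}, {\rm (ii)} and {\rm (iii)} of the Introduction are equivalent.
\end{coro}

\begin{proof}
Since $\gr H$ is affine, so is $H$, and (i) $\Rightarrow$ (ii) is Theorem \ref{thm:main}. Assume (ii). The quotient $\ku[G/\Gamma]$ of $H$ satisfies the equivalence, so $G/\Gamma$ is nilpotent-by-finite by \cite{BBS}. As $\dim V<\infty$, the centralizer of $\Gamma$ has finite index, and (iii) follows. Assume (iii). The action of $G$ on $R$ is locally finite, so by \cite[6.6]{KL}
\[\GK H=\GK\gr H\le\GK R+\GK\ku G<\infty.\qedhere\]
\end{proof}

\end{document}
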